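# The complete asymptotic expansion of the wavenumber of Ginzburg–Landau and λ–ω spiral waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguareles, Baldomá and Seara proved that the wavenumber of an $n$-armed Ginzburg–Landau spiral with small twist $q$ is $Cq^{-1}e^{-\pi/(2nq)}$, with relative error $O(1/|\log q|)$. We obtain the expansion to all orders, with an exponentially small relative error at optimal truncation. We also find the exact growth of the coefficients, which shows that the expansion diverges and that the remainder bound has the best possible rate. The expansion holds for a general class of λ–ω systems.

## 1. Results

Fix an integer $n\ge1$ and consider, on $\mathbb R^2$,
$$\partial_tA=\Delta A+\big(\lambda(|A|)+iq\,\omega(|A|)\big)A,\qquad q>0 .$$
We assume that $\lambda,\omega$ are real-analytic near $[0,1]$, that $\lambda(1)=0$, and that $(x\lambda)''<0$ and $\omega'<0$ on $(0,1]$. Then also $\lambda'<0$ on $(0,1]$. Shifting the frequency and rescaling $q$, we normalize
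$$\omega(1)=0,\qquad \omega'(1)=\lambda'(1)=-d .$$

The spiral $A=f(r)\exp i\big(q\omega(\ell)t+n\varphi-\int_0^rw\big)$ is a solution when
$$f''+\frac{f'}r-\frac{n^2}{r^2}f+f\big(\lambda(f)-w^2\big)=0,\qquad (rf^2w)'=qrf^2\big(\omega(f)-\omega(\ell)\big).\tag{1}$$
A *monotone spiral* is a solution with $f(0)=w(0)=0$, with $f>0$ and $f'\ge0$ on $(0,\infty)$, and with
$$f(\infty)=\ell\in(0,1],\qquad w(\infty)=k\ge0,\qquad \lambda(\ell)=k^2 .$$
The number $k$ is its wavenumber.

The complex Ginzburg–Landau equation (CGL) is $\partial_tA=(1+i\alpha)\Delta A+A-(1+i\beta)|A|^2A$. A rescaling [3, §2] reduces its spirals to (1) with $\lambda=\omega=1-x^2$ and $q=(\beta-\alpha)/(1+\alpha\beta)$. The physical wavenumber is $k_*=k\,(1-\alpha q(1-k^2))^{-1/2}$. Complex conjugation changes the sign of $q$.

We use the following result of [1], restated in [2, §3.2]. For $w=0$, the first equation in (1) has a solution $f_0$ with $f_0'>0$, $f_0\sim cr^n$ at $0$, and
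$$1-f_0=\frac{n^2}{dr^2}+O(r^{-4}),\qquad f_0'=O(r^{-3})\qquad(r\to\infty).$$
Put
$$P_0=\frac{rf_0'}{f_0},\qquad Y_0=\frac1{f_0^2}\int_0^rsf_0^2\,\omega(f_0)\,ds,\qquad C_n=\lim_{r\to\infty}(Y_0-n^2\log r).$$

### Previous results

Kopell and Howard [7] proved existence of spirals, and uniqueness of the selected wavenumber, for small $q$. The law $k\sim Cq^{-1}e^{-\pi/(2nq)}$ comes from formal work of Greenberg [5] and Hagan [6]; see also [4]. For general λ–ω systems, [2] shows that $k$ is beyond all orders in $q$.

The best rigorous result I know is that of Aguareles, Baldomá and Seara [3], for CGL:
$$k_*=Cq^{-1}e^{-\pi/(2nq)}\big(1+O(1/|\log q|)\big),$$
with $C$ explicit. They note that earlier work took the error to be $O(q)$ without proof, and they suggest an extension to λ–ω systems.

### New results

Let $\gamma$ be Euler's constant.

**Theorem 1.** For each small $q>0$ there is exactly one monotone spiral. There are real numbers $a_0=C_n/n^2-\gamma,\ a_1,\ a_2,\dots$ with the following property. For every $\delta\in(0,\pi)$ there are $C_\delta,q_\delta>0$ such that, for all $0<q<q_\delta$ and all integers $M\ge1$,
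$$\Big|\log\frac{qk}2+\frac{\pi}{2nq}-\sum_{m<M}a_mq^{2m}\Big|\le C_\delta\,(2M)!\Big(\frac{nq}{\pi-\delta}\Big)^{2M}.\tag{2}$$

**Theorem 2.** As $m\to\infty$,
$$a_m=e^{2C_n/n^2}(2m+1)!\Big(\frac n\pi\Big)^{2m+2}\big(\sigma+O(m^{-2})\big),\qquad \sigma=\frac8d+\frac{2(\omega''(1)-\lambda''(1))}{d^2}.$$

For CGL, $\sigma=4$. Whenever $\sigma\ne0$ the series diverges. In that case $\pi-\delta$ cannot be replaced by $\pi$ in (2), since this would imply $|a_M|\le C(2M)!(n/\pi)^{2M}$.

**Proposition 3.** Let $w=qr^{-1}Y$, $Y=\sum_m Y_m(r)q^{2m}$, be the formal power series solution of (1) with $\ell=1$, studied in [2]. With the limit taken coefficientwise,
$$\sum_m a_mq^{2m}=\frac{\arg\Gamma(1+inq)}{nq}+\lim_{r\to\infty}\Big(\frac1{nq}\arctan\frac{qY}{n}-\log r\Big).$$
If $\omega=\lambda$, as for CGL, then
$$a_1=\frac{\zeta(3)n^2}3+\lim_{r\to\infty}\Big(\frac1{n^2}\int_0^rf_0^2(1-P_0)Y_0^2\,\frac{ds}s-\frac{Y_0(r)^3}{3n^4}\Big).$$

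Taking $M=\lfloor\pi/(2nq)\rfloor$ in (2) and using Stirling's formula gives the following.

**Corollary.** For CGL with $\alpha$ fixed, and every $\delta>0$,
$$k_*=\frac{2}{q\sqrt{1-\alpha q}}\exp\Big(-\frac\pi{2nq}+\sum_{m<\lfloor\pi/(2nq)\rfloor}a_mq^{2m}\Big)\Big(1+O\big(e^{-(\pi-\delta)/(nq)}\big)\Big).$$

Taking $M=1$ instead shows that the relative error in the theorem of [3] is $\alpha q/2+O(q^2)$.

**A sign.** The arXiv version of [3] prints $-C_n/n^2$ in place of $C_n/n^2$. The last display of its Appendix B gives $-C_n/r$ for a term that enters its matching as $+C_n/r$. Correcting this gives our sign. As a check, multiplying $\lambda$ and $\omega$ by $c^2$ multiplies $k$ by $c$ and adds $n^2\log c$ to $C_n$.

**Method.** We construct the spiral core for complex $q$ and extract a holomorphic phase from it. An exact Wronskian identity relates this phase to $k$. The Cole–Hopf transformation and the Bessel function $K_{inq}$ come from the formal theory [4, 6], and the factorization in Lemma 4 is in the spirit of [8]. Existence and uniqueness are essentially the result of [7]. We prove them in §8 for the class of monotone spirals.

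## 2. Preliminaries

Constants $C,c>0$ never depend on $q$ or on the parameters $T,m,M,r_0$. Write $\|F\|_\rho=\sup|F|/\rho$. We use the weights
$$\rho=(1+r)^{-\kappa}\quad(0\le\kappa\le2),\qquad \rho=e^{\epsilon|r-r_0|}\quad(r_0\ge0),$$
where $\epsilon>0$ is small and fixed.

**Lemma 4.** There is a holomorphic map $V\mapsto\psi[V]$ on a ball $\|V\|_\infty\le\delta_0$ of complex $L^\infty(0,\infty)$ such that $f=f_0(1+\psi[V])$ solves
$$f''+f'/r-n^2f/r^2+f\lambda(f)=Vf.\tag{3}$$
It is real for real $V$, satisfies $\psi[0]=0$ and $|\psi|\le\frac12$, and for each weight above
$$\|\psi[V_1]-\psi[V_2]\|_\rho+\|\psi[V_1]'-\psi[V_2]'\|_\rho\le C\|V_1-V_2\|_\rho.\tag{4}$$
For real $V$, any solution of (3) with values in $(0,1]$ and a positive limit at infinity equals $f$.

*Proof.* Equation (3) reads
$$\mathcal A\psi=-V(1+\psi)+\mathcal Q(r,\psi),\qquad \mathcal A\psi:=-\frac{(rf_0^2\psi')'}{rf_0^2}-f_0\lambda'(f_0)\psi,\tag{5}$$
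where $\mathcal Q$ is holomorphic in $\psi$ and is $O(\psi^2)$ uniformly in $r$. The operator $\mathcal A$ obeys the maximum principle; at $0$ it behaves like a radial Laplacian in dimension $2n+2$. A nonzero solution of $\mathcal A\psi=0$ that is bounded at $0$ is monotone and unbounded at infinity.

Differentiating the equation for $f_0$ gives $\mathcal AP_0=2\lambda(f_0)$. That equation also shows that $P_0'$ is bounded. Hence the functions
$$\Phi=P_0,\qquad 1+P_0,\qquad (1+P_0)\cosh\epsilon\big(\sqrt{1+r^2}-r_0\big)$$
satisfy $0\le\Phi\le C\rho$ and $\mathcal A\Phi\ge c\rho$, for $\rho=(1+r)^{-2}$, $1$ and $e^{\epsilon|r-r_0|}$ respectively.

Solve $\mathcal A\psi=F$ on $[0,L]$ with $\psi(L)=0$, use these barriers, and let $L\to\infty$. This gives a positive inverse on $L^\infty$ with $\|\mathcal A^{-1}F\|_\rho\le C\|F\|_\rho$. Hölder's inequality gives the cases $0<\kappa<2$. The derivative obeys the same bound: integrate the equation from $0$ for $r\le1$, and interpolate on unit intervals for $r\ge1$.

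The implicit function theorem now defines $\psi[V]$. The difference $u=\psi[V_1]-\psi[V_2]$ satisfies
$$\mathcal Au=O(\delta_0)u-(V_1-V_2)(1+\psi[V_2]),$$
so a Neumann series gives (4).

Finally, let $\tilde f$ be a solution as in the last assertion. Both $f$ and $\tilde f$ are asymptotic to positive multiples of $r^n$ at $0$, so $z=\log(\tilde f/f)$ is bounded. We have
$$(rf\tilde fz')'=rf\tilde f\big(\lambda(f)-\lambda(\tilde f)\big),$$
and the right side has the sign of $z$. Thus $rf\tilde fzz'$ is nondecreasing from $0$, so $|z|$ is nondecreasing. If $z\not\equiv0$, the right side has fixed sign and modulus at least $cr$ for large $r$. Then $z$ is unbounded, a contradiction. ∎

For small $k$ define $\ell$ by $\lambda(\ell)=k^2$. Given $V$ and $f=f_0(1+\psi[V])$, put
$$g=\omega(f)-\omega(\ell),\qquad Y[V,k]=f^{-2}\int_0^rsf^2g\,ds .$$
Since $f_0$ is increasing,
$$|Y|\le Cr^2,\qquad |Y[V_1,k]-Y[V_2,0]|\le Cr^2\Big(k^2+\sup_{[0,r]}|\psi[V_1]-\psi[V_2]|\Big).\tag{6}$$

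From now on $t=\log r$, and a dot denotes $d/dt$. For a solution of (1) set
$$Y=rw/q,\quad P=rf'/f,\quad N=Y+P,\quad h=\omega-\lambda,\quad E=r^2\big(h(f)-h(\ell)\big).$$
Note that $h(1)=h'(1)=0$. System (1) becomes
$$\dot P=n^2+q^2Y^2-r^2\lambda(f)-P^2,\qquad \dot Y=r^2g-2PY.\tag{7}$$
Adding these equations gives
$$\dot N=n^2+q^2N^2-k^2r^2+E-(1+q^2)P(2N-P).\tag{8}$$

## 3. The core for complex $q$

Fix $\theta\in(0,\pi/2)$; constants may now depend on $\theta$. For large $T$ put
$$R=e^T,\qquad B=1+n\tan\theta,\qquad D_T=\{q\in\mathbb C:|q|<\theta/(nT)\}.$$
With $b=h''(1)/(2d^2)$, define
$$\mathcal R(N,q)=\tfrac4d(1+q^2)(q^2N^2-N)+b\,(n^2+q^2N^2).$$

**Lemma 5.** For $q\in D_T$ there is a unique $V=V^T$ with $\|V\|_\infty\le\delta_0$ such that
$$V=q^2Y^2r^{-2}\mathbf 1_{r\le4R},\qquad Y=Y[V,0],\qquad |qY|\le B\ \text{ on }[0,4R].$$
There is a function $\tau^T(t,q)$, holomorphic and even in $q$, such that for $0\le t\le T$:

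(a) $N=\frac nq\tan\big(nq(t+\tau^T)\big)$, and $|\tau^T|\le C$, $|N|\le C(1+t)$, $|1-f|+|P|\le Cr^{-2}$.

(b) $\dot\tau^T=e^{-2t}\mathcal R(N,q)+O\big((1+t)e^{-3t}\big)$.

(c) $|\tau^{T'}(t,q)-\tau^T(t,q)|\le Ce^{-3T}$ whenever $T'\ge T$ and $q\in D_{T'}$.

*Proof.* **Construction.** Let $\Pi$ be the radial retraction of $\mathbb C$ onto $\{|z|\le B\}$. By (4) and (6), the map
$$V\mapsto r^{-2}\,\Pi(qY[V,0])^2\,\mathbf 1_{r\le4R}$$
has size and Lipschitz constant $O(|q|)$ in $L^\infty$. It therefore has a unique fixed point, which is continuous and even in $q$. Since $|V|\le C(1+r)^{-2}$, (4) gives, for $r\ge1$,
$$1-f=O(r^{-2}),\quad P=O(r^{-1}),\quad Y=O(1+t),\quad E=O(r^{-2}).\tag{9}$$

As long as $|qY|\le B$ and $r\le4R$, equations (7) and (8) hold with $k=0$. This is so for $r\le1$. Define $\tau$ by the formula in (a), continuing the principal branch from $t=0$, where $\tau=O(1)$. By (8),
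$$\dot\tau=\frac{E-(1+q^2)P(2N-P)}{n^2+q^2N^2},\qquad \frac1{n^2+q^2N^2}=\frac{\cos^2(nq(t+\tau))}{n^2}.\tag{10}$$
While also $|nq(t+\tau)|<\pi/2$, (9) gives $\dot\tau=O((1+t)e^{-t})$, and so $|\tau|\le C$. Using $|\tan z|\le\tan|z|$, we get for large $T$
$$|nq(t+\tau)|\le\theta+C|q|<\pi/2,\qquad |qY|\le n\tan(\theta+C|q|)+C|q|<B .$$
By continuity these bounds hold up to $r=4R$. Thus $\Pi$ is inactive. The implicit function theorem shows that $V$ is holomorphic in $q$, and (10) gives the same for $\tau$.

**Refined estimates.** We use the following fact. If $y=O(1)$ and $y''+y'/r-dy=O(r^{-\kappa})$ on $[1,2L]$, then $|y|+|y'|=O(r^{-\kappa})$ on $[1,L]$. It follows by comparison, beyond a fixed radius, with $C(r^{-\kappa}+e^{\sqrt d(r-2L)/2})$, and then by interpolation.

Let $\Lambda=r^2\lambda(f)$ and $Z=n^2+q^2Y^2$. Both are $O(1)$ on $[1,4R]$, and
$$\dot P=Z-\Lambda-P^2,\qquad \dot\Lambda=2\Lambda+r^2f\lambda'(f)P,\qquad \dot Y=\Lambda+E-2PY.$$
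Differentiating the first identity and using (9) gives
$$P''+P'/r-dP=-2r^{-2}\Lambda\,(1-q^2Y)+O(r^{-3}).$$
Hence $P,P'=O(r^{-2})$ on $[1,2R]$, which completes (a). On that interval it follows that $\Lambda=Z+O(r^{-1})$ and that $\dot\Lambda,\dot E,\dot Y,\ddot Y$ are $O(1)$.

The function $\hat P=\frac2dr^{-2}Z(1-q^2Y)$ therefore satisfies $\hat P''+\hat P'/r=O(r^{-4})$. Applying the fact above to $P-\hat P$ gives $P=\hat P+O(r^{-3})$ on $[1,R]$. Also $E=br^{-2}Z^2+O(r^{-3})$. Substituting in (10), with $Y=N+O(r^{-2})$, proves (b).

**Changing the cutoff.** For $\rho=e^{\epsilon r}$, (4) and (6) give
$$\|V^{T'}-V^T\|_\rho\le C|q|\,\|V^{T'}-V^T\|_\rho+Ce^{-4\epsilon R}.$$
So the two functions $N$ differ by $O(R^2e^{-3\epsilon R})$ on $[1,R]$. With (a), this proves (c). ∎

Define $S_T(q)=\tau^T(T,q)$ and $\Delta_j=S_{j+1}-S_j$. By (b) and (c),
$$|\tau^{T'}(t,q)-S_T(q)|\le CTe^{-2T}\qquad(T\le t\le T',\ q\in D_{T'}).\tag{11}$$
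In particular $|\Delta_j|\le Cje^{-2j}$ on $D_{j+1}$. Write $[q^{2m}]$ for a Taylor coefficient. Cauchy's estimate gives
$$\big|[q^{2m}]\Delta_j\big|\le Cje^{-2j}\big(n(j+1)/\theta\big)^{2m}.\tag{12}$$
Thus the real numbers $\tau_m=\lim_{T\to\infty}[q^{2m}]S_T$ exist. They do not depend on $\theta$, by the uniqueness in Lemma 5. Setting $q=0$ gives $\tau_0=C_n/n^2$.

Put $\nu=nq$ and $\vartheta=\arg\Gamma(1+i\nu)=-\gamma\nu+\zeta(3)\nu^3/3+\cdots$. We define the $a_m$ by
$$\sum a_mq^{2m}=\vartheta/\nu+\sum\tau_mq^{2m}.\tag{13}$$

## 4. The phase of the core determines the wavenumber

Fix $0<\theta'<\theta$. In this section $q>0$ is small, $T=\lfloor\theta'/\nu\rfloor$, $R=e^T$ and $\xi=qkr$.

**Lemma 6.** Every monotone spiral satisfies:

(a) $qY\le B$ and $1-f\le Cr^{-2}$ for $r\le4R$, and $k\le C/R$.

(b) $N+r^2g\le Cq^{-2}(1+\xi)$ and $w\le C/(qR)$ for $r\ge R$.

(c) $k>0$ and $\nu\log(3k)\ge-4\pi/3$.

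(d) $\|w^2\|_\infty\le Cq$ and $f=f_0(1+\psi[w^2])$.

*Proof.* Monotonicity gives $P,g,Y\ge0$ and $Y\le Cr^2$.

(a) Suppose $qY\le B$ up to some radius. There $\dot P\le n^2+B^2-P^2$, so $P^2\le n^2+B^2$; otherwise $P$ would blow up backwards in $t$. Integrating the first equation of (7) over $[t-1,t]$ and using monotonicity gives $r^2\lambda(f)\le C$. Hence
$$1-\ell\le1-f\le Cr^{-2},\qquad k\le C/r,\qquad |E|\le Cr^{-2}.$$
Now (8) gives $\dot N\le n^2+q^2N^2+Ce^{-2t}$, so $\arctan(qN/n)\le\nu t+Cq$ for $t\ge0$. For $r\le4R$ this implies $qY\le qN\le n\tan\theta<B$. Continuity proves (a).

(b) For $r\ge R$, both $f$ and $\ell$ are close to $1$, so $\frac32g\ge\lambda(f)-k^2$. Put $X=\frac32Y+P$ and $\tilde q=2q/3$. By (7),
$$\dot X\ge n^2-k^2r^2+q^2Y^2-2PX\ge n^2-k^2r^2+\tilde q^2X^2-3PX .$$
Thus $x=f^3X\ge0$ satisfies
$$\dot x\ge\tilde q^2x^2+f^3n^2-k^2r^2.\tag{14}$$
The function $y=\tilde q^2x-\tilde qkr$ then obeys $\dot y\ge y^2+(2y-1)\tilde qkr$. It would blow up if it reached $\frac12$. This bounds $N$, and hence $w$. Since $g$ is nonincreasing and $f(R/2)\ge\frac12$, we also have $r^2g\le CY$.

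(c) While $t\ge T$ and $kr\le\frac13$, (14) gives $\dot x\ge\tilde q^2x^2+(0.9n)^2$. Since $x\ge0$, this can hold only on a $t$-interval of length at most $\pi/(1.8n\tilde q)=5\pi/(6\nu)$. Adding $T\le\pi/(2\nu)$ gives (c).

(d) For $r\le R$ we have $w\le\min(Cqr,B/r)$. Combine this with (b) and apply Lemma 4. ∎

**Proposition 7.** For every monotone spiral,
$$\log\frac{qk}2=-\frac\pi{2\nu}+\frac\vartheta\nu+S_T(q)+O\big(q^{-C}e^{-2T}\big).$$

*Proof.* Put $\eta=R^{-2}$, and write $x\lesssim y$ for $|x|\le Cq^{-C}y$. Bars denote quantities belonging to the core solution of Lemma 5.

**An exact identity.** Let
$$K=K_{i\nu}(\xi),\qquad \bar K=-\frac{|\Gamma(1+i\nu)|}{\nu}\sin\Big(\nu\log\frac\xi2-\vartheta\Big).$$
These satisfy $\ddot K+q^2(n^2-k^2r^2)K=0$ and $\ddot{\bar K}+\nu^2\bar K=0$. The formula $K_{i\nu}=-\pi\operatorname{Im}I_{i\nu}/\sinh\pi\nu$ and the power series of $I_{i\nu}$ give
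$$|K-\bar K|+|\dot K-\dot{\bar K}|\lesssim\xi^2\qquad(\xi\le1).$$
Together with $K_{i\nu}(\xi)=\int_0^\infty e^{-\xi\cosh s}\cos\nu s\,ds$, this gives $|K|+|\dot K|\lesssim e^{-\xi/2}$ for all $\xi>0$.

Define
$$\mu=f^{2+2q^2},\qquad H=\exp\Big(-q^2\int_0^tN\,dt\Big),\qquad W=H\big(\mu NK+q^{-2}\dot K\big).$$
By (8),
$$\frac{d}{dt}(\mu HN)=\mu H\big(n^2-k^2r^2+(1+q^2)P^2+E\big).$$
Therefore
$$\dot W=H\Big\{(\mu-1)\big[(n^2-k^2r^2)K+N\dot K\big]+\mu K\big[(1+q^2)P^2+E\big]\Big\}.\tag{15}$$
For $0\le t\le T$ the same identity holds with bars throughout and without the term $k^2r^2$.

**The region $t\ge T$.** Here $0<H\le1$. Lemma 6 gives
$$\mu-1\lesssim\eta,\qquad 0\le P\le N\lesssim1+\xi,\qquad |E|\le C(1-f)r^2g\lesssim\eta(1+\xi).$$
In particular $W(\infty)=0$. Since $KP\lesssim1$,
$$\int_T^\infty|K|P^2\,dt\lesssim\int_T^\infty P\,dt=\log\frac{\ell}{f(R)}\lesssim\eta.$$
By Lemma 6(c), $\int_T^\infty(1+\xi)^2e^{-\xi/2}dt\le C+C|\log(qk)|\lesssim1$. Integrating (15) therefore gives $W(T)\lesssim\eta$.

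**The region $0\le t\le T$.** By (4), (6) and Lemma 6,
$$\|w^2-V^T\|_\infty\le Cq\big(k^2+\|w^2-V^T\|_\infty\big)+C(qR)^{-2}.$$
Thus $\|w^2-V^T\|_\infty\lesssim\eta$. On $1\le r\le R$ it follows that
$$f-\bar f\lesssim\eta,\qquad P-\bar P\lesssim\eta r,\qquad N-\bar N\lesssim\eta r^2.$$
Also $c\le H,\bar H\le C$, because $qN$, $q\bar N$ and $qT$ are bounded. The factors in (15) now fall into two groups:

- $H,\mu,N,K,\dot K$ are $\lesssim1$ and differ from their barred versions by $\lesssim\eta r^2$.
- $\mu-1,\ P^2,\ E$ are $\lesssim r^{-2}$ and differ from their barred versions by $\lesssim\eta$. For $E$ we use $h(1)=h'(1)=0$ and $1-\ell\le C\eta$.

Each term of (15) contains a factor from the second group, and $k^2r^2\lesssim\eta r^2$. Hence $\dot W-\dot{\bar W}\lesssim\eta$. Since $W(0)-\bar W(0)\lesssim\eta$ and $T\lesssim1$, we obtain $\bar W(T)\lesssim\eta$.

**Conclusion.** At $t=T$ we have $\bar\mu-1\lesssim\eta$, so $\bar N\bar K+q^{-2}\dot{\bar K}\lesssim\eta$. By Lemma 5(a), this quantity equals
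$$-\frac{|\Gamma(1+i\nu)|\cos\phi}{q^2\cos(\nu(T+S_T))},\qquad \phi=\nu\log\frac{qk}2-\vartheta-\nu S_T .$$
Thus $\cos\phi\lesssim\eta$. By Lemma 6(a) and (c), $-4\pi/3-o(1)\le\phi\le0$. The only zero of the cosine in this range is $-\pi/2$, so $\phi+\pi/2\lesssim\eta$. ∎

## 5. Proof of the remainder bound (2)

Choose $\theta'<\theta<\pi/2$ so that $\kappa:=(\pi-\delta)/\theta'<2$. Let $T=\lfloor\theta'/\nu\rfloor$ and $x_j=\nu(j+1)/\theta'$. Then $x_j\le1$ for $j<T$, and $x_j\ge1$ for $j\ge T$. Fix a large integer $j_0$.

The difference $S_T(q)-\sum_{m<M}\tau_mq^{2m}$ is the sum of the Taylor remainders (terms $m\ge M$) of $S_{j_0}$ and of the $\Delta_j$ with $j_0\le j<T$, minus the Taylor polynomials (terms $m<M$) of the $\Delta_j$ with $j\ge T$.

By (12), the $m$th Taylor term of $\Delta_j$ is at most $Cje^{-2j}(\theta'/\theta)^{2m}x_j^{2m}$. So in both ranges $\Delta_j$ contributes at most $Cje^{-2j}x_j^{2M}$. Similarly $S_{j_0}$ contributes at most $Cx_{j_0}^{2M}$. The inequality $x^{2M}\le(2M)!\,e^x$, with $x=\kappa(j+1)$, gives
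$$\Big|S_T(q)-\sum_{m<M}\tau_mq^{2m}\Big|\le C(2M)!\Big(\frac\nu{\pi-\delta}\Big)^{2M}\sum_jje^{-(2-\kappa)j}.$$
By the same inequality, the error in Proposition 7 is at most
$$Ce^{-(\pi-\delta)/\nu}\le C(2M)!\Big(\frac\nu{\pi-\delta}\Big)^{2M}.$$
The Taylor remainder of $\vartheta/\nu$ is $O((2\nu)^{2M})$, which obeys the same bound. With (13), this proves (2) for every monotone spiral. ∎

## 6. Proof of Theorem 2

Take $\theta=3/2$. For $t\in[j,j+1)$ define
$$z_t(q)=nq\big(t+S_{j/2}(q)\big),\qquad Q_t(q)=\mathcal R\Big(\frac nq\tan z_t(q),\,q\Big).$$
The function $Q_t$ is even and meromorphic on $|q|<3/(nt)$. By Lemma 5 and (11),
$$\Delta_j=\int_j^{j+1}e^{-2t}Q_t\,dt+O(je^{-3j})\qquad\text{on }D_{j+1}.$$

Let $j_1=\lfloor m/10\rfloor$. Apply Cauchy's estimate to $S_{j_1}$ and to these error terms. Their total contribution to $\tau_m$ is at most
$$C\Big(\frac{nm}{15}\Big)^{2m}+C\sum_jje^{-3j}\Big(\frac{2n(j+1)}3\Big)^{2m}\le C(2m)!\Big(\frac n4\Big)^{2m},$$
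where we used $x^{2m}\le(2m)!\,e^x$ with $x=8(j+1)/3$. Hence
$$\tau_m=\int_{j_1}^\infty e^{-2t}\,[q^{2m}]Q_t\,dt+O\big((2m)!(n/4)^{2m}\big).\tag{16}$$

We compute $[q^{2m}]Q_t$ from the poles of $Q_t$, as in Darboux's method. Since $\Delta_j$ is even, the Schwarz lemma gives $|\Delta_j(q)-\Delta_j(0)|\le Cj^3e^{-2j}|q|^2$ on $D_{j+1}$. Summing and using (11), we get $S_T=\tau_0+O(T^{-2})$ on $D_T$.

Put $s=t+\tau_0$. On $|q|\le2/(nt)$, Cauchy's estimate then gives
$$z_t=nsq+O(t^{-3}),\qquad \partial_qz_t=ns+O(t^{-2}),\qquad \partial_q^2z_t=O(t^{-1}).$$
By Rouché's theorem, $Q_t$ can have poles in this disc only at two points $\pm q_t$, where
$$z_t(q_t)=\frac\pi2,\qquad q_t=\frac{\pi}{2ns}\big(1+O(t^{-3})\big).$$
On the boundary circle, $|z_t|=2+o(1)$, so $|Q_t|\le Ct$.

Explicitly,
$$Q_t=\Big(\frac4d(1+q^2)+b\Big)n^2\tan^2z_t-\frac4d(1+q^2)\frac nq\tan z_t+bn^2 .$$
For holomorphic $F$, the residues of $F\tan z_t$ and $F\tan^2z_t$ at $q_t$ are $-F/z_t'$ and $(F/z_t')'/z_t'$, where primes denote $\partial_q$. The residues of $q^{-2m-1}Q_t$ at $\pm q_t$ are equal. Therefore
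$$[q^{2m}]Q_t=2q_t^{-2m-2}\Big[\frac{2m+1}{s^2}\Big(\frac4d+b+O(t^{-2})\Big)-\frac1s\Big(\frac4d+O(t^{-2})\Big)\Big]+O\big(t(nt/2)^{2m}\big).$$

The last term contributes $O((2m+1)!(n/4)^{2m})$ to (16). For $t\ge j_1$,
$$q_t^{-2m-2}=(2ns/\pi)^{2m+2}\big(1+O(m^{-2})\big).$$
It remains to integrate $e^{-2s}s^{2m}$ and $e^{-2s}s^{2m+1}$ over $s\ge j_1+\tau_0$. Extending these integrals to $s>0$ makes an exponentially small relative error. Since $4>\pi$, we obtain
$$\tau_m=2e^{2\tau_0}(2m+1)!\Big(\frac n\pi\Big)^{2m+2}\Big[2\Big(\frac4d+b\Big)-\frac4d+O(m^{-2})\Big].$$
Finally, $8/d+4b=\sigma$, and $a_m-\tau_m=O((2n)^{2m})$ by (13). ∎

## 7. Proof of Proposition 3

The coefficients $\psi_m,Y_m$ of the formal solution are found recursively from (5), with $V=q^2Y^2/r^2$ and $Y=Y[V,0]$. The Taylor coefficients of the core solution satisfy the same recursion with $V$ cut off at $4R$.

Induction using the bounds on $\mathcal A^{-1}$ gives, for every $\kappa<2$ and uniformly in $T$,
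$$|\psi_m|+|\psi_m'|\le C_{m,\kappa}(1+r)^{-\kappa},\qquad |Y_m|\le C_{m,\kappa}r^2(1+r)^{-\kappa}.$$
The same induction shows that the core coefficients converge to the formal ones in these norms as $T\to\infty$. Indeed, the cutoff error tends to zero by the bounds with a larger $\kappa$.

By Lemma 5(c) and Cauchy's estimate, summed over $T,T+1,\dots$,
$$\lim_{T'\to\infty}[q^{2m}]\tau^{T'}(T,\cdot)-[q^{2m}]S_T\longrightarrow0\qquad(T\to\infty).$$
This proves the first formula with $N$ in place of $Y$. The coefficients of $P=N-Y$ are $O(r^{1-\kappa})$ for every $\kappa<2$, so we may replace $N$ by $Y$.

In particular $\tau_1=\lim\big(Y_1/n^2-Y_0^3/(3n^4)\big)$. If $\omega=\lambda$, then
$$Y_1=\int_0^rsf_0^2\big(2\lambda(f_0)+f_0\lambda'(f_0)\big)\psi_1\,ds+o(1).$$
The factor in parentheses is $\mathcal A(P_0-1)$, and $\mathcal A\psi_1=-Y_0^2/r^2$. Green's identity gives $Y_1=\int_0^rf_0^2(1-P_0)Y_0^2\,ds/s+o(1)$. ∎

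## 8. Uniqueness and existence

### Uniqueness

Take two monotone spirals with $k_1\le k_2$. By Lemma 6(d), $f_i=f_0(1+\psi_i)$ with $\psi_i=\psi[w_i^2]$. Put
$$\Omega=\omega(\ell_2)-\omega(\ell_1)\ge0,\qquad J=r(f_1^2w_1-f_2^2w_2).$$
Then
$$J'=qr\big(f_1^2\Omega+O(f_0^2|\psi_1-\psi_2|)\big).\tag{17}$$

Let $r_0\ge0$ be any zero of $J$; one such zero is $r_0=0$. Put $\rho=e^{\epsilon|r-r_0|}$ and $\mathfrak m=\|\psi_1-\psi_2\|_\rho$. Integrate (17) from $0$ if $r\le1$, and from $r_0$ if $r\ge1$. This gives $|J|\le Cq(\Omega+\mathfrak m)rf_0^2\rho$, and hence $\|w_1-w_2\|_\rho\le C(\Omega+\mathfrak m)$.

Since $w_i\le C\sqrt q$, (4) yields $\mathfrak m\le C\sqrt q\,(\Omega+\mathfrak m)$. So $\mathfrak m\le C\sqrt q\,\Omega$.

If $\Omega=0$, the spirals coincide. If $\Omega>0$, (17) shows that $J$ is strictly increasing near each of its zeros, so $J>0$ on $(0,\infty)$. But $J/r\to k_1\ell_1^2-k_2\ell_2^2$, which is negative because $k\ell(k)^2$ is strictly increasing for small $k$. This is a contradiction.

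### Existence

Below, $o(1)$ refers to $q\to0$, uniformly in $k$.

**Step 1: a modified problem.** Fix a small $\delta_1>0$ and let $0\le k\le\delta_1/2$. For continuous $V$ with $0\le V\le\delta_1^2$, set
$$w=\frac qrY[V,k],\qquad U=\frac{n^2}{r^2}+\min(w^2,\delta_1^2),\qquad \tilde U(r)=\max\Big(k^2,\min_{(0,r]}U\Big).$$
The map $V\mapsto\tilde U-n^2/r^2$ preserves this set of functions.

It is a contraction for $\rho=e^{\epsilon r}$. Indeed, $\hat w=(1+\psi)^2w$ satisfies
$$|\hat w_1-\hat w_2|\le Cq\Big(r|k_1-k_2|+\int_0^r|\psi_1-\psi_2|\Big),$$
and $\min(w^2,\delta_1^2)$ is a $C\delta_1$-Lipschitz function of $(\hat w,\psi)$. For fixed $k$, the operation $U\mapsto\tilde U$ does not increase distances, because $\rho$ is increasing. So there is a fixed point, and the corresponding $w$ depends continuously on $k$ in $C^1_{\rm loc}(0,\infty)$.

At the fixed point, $p=f'/f$ satisfies, almost everywhere,
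$$p''+(r^{-1}+2p)p'-\big(r^{-2}-f\lambda'(f)\big)p=\tilde U'\le0.\tag{18}$$
It is positive near $0$ and bounded at infinity, so $p\ge0$ by the maximum principle. Thus $f$ has a limit, and (3) forces $\lambda(f(\infty))=\tilde U(\infty)\ge k^2$. Hence $f\le\ell$ and $g,w\ge0$.

We have $w\le Cqr$ and $w'=qg-w/r-2pw=O(q(1+r))$. Therefore $U'<0$ on $(0,2q^{-1/3}]$, and $U(q^{-1/3})=o(1)$. On any interval $(0,L)$ where $U$ is nonincreasing, it follows that $w=o(1)$ and $U=n^2/r^2+w^2$.

**Step 2: shooting.** Call $k$ *good* if, for some finite $L$, we have $U'<0$ on $(0,L]$ and $U(L)=k^2$. This is an open condition. The value $\delta_1/2$ is good and the value $0$ is not.

Let $k$ be the largest value that is not good. Take good $k_j\downarrow k$ with $L_j\to L\in(0,\infty]$. In the limit, $U'\le0$ and $\tilde U=U$ on $(0,L)$.

If $L=\infty$, then $(f,w)$ solves (1). Boundedness of $w$ forces $g(\infty)=0$. Hence $f\to\ell$ and $w\to k$, and we have a monotone spiral.

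**Step 3: $L$ cannot be finite.** Suppose it is. Then $U(L)=k^2$, $\tilde U=k^2$ on $[L,\infty)$, and $f(\infty)=\ell$. Since $k$ is not good, $U'(r_0)=0$ for some $r_0\in(2q^{-1/3},L]$. On $I=[r_0/2,L]$, direct differentiation gives
$$U'=2qwg-4w^2p-\frac{2U}r,\qquad U''=2q^2g^2-\frac{3U'}r+O(w)\big(|p|+|p'|\big).\tag{19}$$
Put $G=2q^2g(r_0)^2$. The first identity and $U\ge2nw/r$ show that $G\ge r_0^{-4}$.

Let $\chi=\cosh\epsilon'(r-r_0)$, with $\epsilon'>0$ small and fixed, and let
$$\mathfrak m=\max_I\big(|U'|+|p|+|p'|\big)/\chi .$$
Since $g'=O(p)$, (19) gives $|U''-G|\le o(1)\mathfrak m\chi$ on $I$. Integrating from $r_0$ gives $|U'|\le C(G+o(1)\mathfrak m)\chi$.

Now use $\chi$ as a barrier in (18) on $[r_0/2,\infty)$, and interpolate for $p'$. This yields
$$|p|+|p'|\le C\big(G+o(1)\mathfrak m+e^{-\epsilon'r_0/2}\big)\chi .$$
Hence $\mathfrak m\le CG$, and $U''(r_0)=(1+o(1))G>0$.

If $r_0<L$, this is impossible, because $U'$ has an interior maximum at $r_0$. If $r_0=L$, then (18) gives $p\le p(L)e^{-\epsilon'(r-L)}$ for $r\ge L$. Therefore
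$$0<g(L)\le C\int_L^\infty p\le Cp(L)\le Cq^2g(L)^2,$$
which is impossible for small $q$ because $g$ is bounded.

So $L=\infty$. Together with §5, this completes the proof of Theorem 1. ∎
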